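\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Okuda--Yu bound and harmonic index $4$]{Elementary proofs of the Okuda--Yu bound and of the nonexistence of tight designs of harmonic index $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using semidefinite programming, Okuda and Yu obtained a relative bound for equiangular lines and deduced that $S^{n-1}$ carries no tight design of harmonic index $4$ when $n\geq 3$.
We give short self-contained proofs of both results.
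The bound follows from one application of the Cauchy--Schwarz inequality to third moments.
The nonexistence follows, independently of the bound, by summing $\operatorname{Re}(x_1+ix_2)^4$ over the design, where $x_1,x_2$ are coordinates in the plane spanned by two of its points.
\end{abstract}

\maketitle

\section{Introduction}

This note gives elementary proofs of the two theorems of Okuda and Yu \cite{OY}: an upper bound for equiangular lines with a prescribed angle (Theorem~\ref{thm:rel}) and a nonexistence theorem for tight designs (Theorem~\ref{thm:nonex}).
Both are proved in their original generality, and neither proof relies on a result from the literature.

Write $S^{n-1}$ for the set of unit vectors of $\R^n$.
Following Bannai--Okuda--Tagami \cite{BOT}, we call a nonempty finite set $X\subset S^{n-1}$ a \emph{design of harmonic index $4$} if every homogeneous harmonic polynomial of degree $4$ sums to zero over $X$.
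Such a design has at least $(n+1)(n+2)/6$ points \cite{BOT}, and it is called \emph{tight} if it has exactly that many.
On the circle, two points at angle $\pi/4$ form a tight design.
There are no examples in higher dimensions:

\begin{thm}[Okuda--Yu {\cite[Theorem 1.1]{OY}}]\label{thm:nonex}
If $n\geq 3$, then no design of harmonic index $4$ on $S^{n-1}$ is tight.
\end{thm}

A family of lines through the origin is \emph{equiangular} if any two of them meet at the same angle.
The points of a tight design span such a family, with angle $\arccos\sqrt{3/(n+4)}$ \cite[Proposition 4.2]{BOT}.
The original proof of Theorem~\ref{thm:nonex} continues in two stages.
First, \cite{BOT} reduces the problem to $n=3(2k-1)^2-4$, using the Larman--Rogers--Seidel theorem and, in some small dimensions, computer searches.
Then \cite{OY} excludes these dimensions by Theorem~\ref{thm:rel}.
We replace both stages by the evaluation of one harmonic polynomial in two variables, which treats all $n\geq 3$ at once.

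Section~\ref{sec:main} states the relative bound and compares our arguments with earlier ones.
Section~\ref{sec:proof} proves the bound, and Section~\ref{sec:design} proves Theorem~\ref{thm:nonex}.
The last two sections can be read independently.

\section{Main results}\label{sec:main}

For $X\subset S^{n-1}$, let $I(X)$ be the set of inner products of distinct points of $X$.
For $0<\alpha<1$, let $M_\alpha(n)$ be the largest size of a set $X\subset S^{n-1}$ with $I(X)\subset\{\pm\alpha\}$.
Equivalently, it is the largest number of equiangular lines in $\R^n$ with angle $\arccos\alpha$.
The classical estimates \cite{LS} are Gerzon's bound $M_\alpha(n)\leq n(n+1)/2$ and the Lemmens--Seidel bound
\[
M_\alpha(n)\leq \frac{n(1-\alpha^2)}{1-n\alpha^2}\qquad (n\alpha^2<1).
\]
The following bound applies when $n\alpha^2$ is close to $3$.

\begin{thm}[Okuda--Yu {\cite[Theorem 2.1]{OY}}]\label{thm:rel}
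Let $n\geq 3$ and $0<\alpha<1$, and put
\[
A:=(n-2)\alpha^2+6\alpha-3,\qquad B:=-(n-2)\alpha^2+6\alpha+3.
\]
Suppose that $A>0$ and $B>0$, that is,
\[
2-\frac{6\alpha-3}{\alpha^2}<n<2+\frac{6\alpha+3}{\alpha^2}.
\]
Then
\[
M_\alpha(n)\leq 2+\frac{n-2}{\alpha}\max\left\{\frac{(1-\alpha)^3}{A},\ \frac{(1+\alpha)^3}{B}\right\}.
\]
For $\alpha=1/l$ the hypothesis reads $3l^2-6l+2<n<3l^2+6l+2$, and the conclusion reads
\[
M_{1/l}(n)\leq 2+(n-2)\max\left\{\frac{(l-1)^3}{n-2-3l^2+6l},\ \frac{(l+1)^3}{3l^2+6l-(n-2)}\right\}.
\]
\end{thm}

At the angle of a tight design we obtain \cite[Corollary 2.2]{OY}, which we state for every dimension.

\begin{cor}\label{cor:tight}
Let $n\geq3$ and $\alpha=\sqrt{3/(n+4)}$. Then
\[
M_\alpha(n)\leq 2+\frac{(n-2)(1+\alpha)^2}{6\alpha^2}<\frac{(n+1)(n+2)}{6}.
\]
If $n=3(2k-1)^2-4$ with $k\geq2$, the middle term equals $2(k-1)(4k^3-k-1)$.
\end{cor}

\begin{proof}
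Here $A=6\alpha(1-\alpha)$ and $B=6\alpha(1+\alpha)$, so Theorem~\ref{thm:rel} gives the first inequality.
The second follows from $(1+\alpha)^2<3+\alpha^2=(n+5)\alpha^2$ and $2+(n-2)(n+5)/6=(n+1)(n+2)/6$.
For the last assertion, substitute $\alpha=1/(2k-1)$.
\end{proof}

The proof of Theorem~\ref{thm:rel} in \cite{OY} starts from the Bachoc--Vallentin semidefinite program \cite{BV}, relaxes it to a program in six variables, and evaluates an entry of one of its matrices.
Yu \cite{Yu} used the same method to prove
\begin{equation}\label{eq:yu}
M_{1/l}(n)\leq \binom{l^2-1}{2}\qquad (l\geq3,\ n\leq 3l^2-16),
\end{equation}
and Kao and Yu \cite{KY} simplified the semidefinite constraints and enlarged this range.
Balla \cite[Theorem 1.1]{Balla} proved, by matrix projection and eigenvalue estimates, that $M_{1/l}(n)\leq\max\{\binom{l^2-1}{2},2n\}$ for all $n$ and all $l>1$.
This improves Theorem~\ref{thm:rel} for many parameters and yields Theorem~\ref{thm:nonex} for $n\geq9$.
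It does not contain Theorem~\ref{thm:rel}: for $M_{1/3}(15)$ it gives $30$, whereas Theorem~\ref{thm:rel} gives the exact value $28$.

The closest predecessor of Section~\ref{sec:proof} is the short proof of \eqref{eq:yu} by Glazyrin and Yu \cite[Section 2.2]{GY}.
They project the system along one of its lines, invoke the positive definiteness of the Gegenbauer polynomials of degrees $1$ and $3$, and combine the two resulting inequalities with a suitable multiplier.
We take the projection and the use of degree $3$ from them.
The projected set is a derived code in the sense of \cite{DGS}, and it also appears in \cite[Section 4]{BOT}.
We observe that the cubic inequality alone gives Theorem~\ref{thm:rel} in its whole range, with no multiplier and no counting of pairs.
We also obtain that inequality directly from Cauchy--Schwarz, so that the theory of spherical harmonics is not needed.

The proof in Section~\ref{sec:design} uses neither positive definiteness nor any bound for equiangular lines.
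We have not found it in the literature, although sorting vectors by their inner products with a few fixed ones goes back to the pillar method of \cite{LS}.

\section{Proof of the relative bound}\label{sec:proof}

The next inequality is the degree $3$ case of the Gegenbauer inequalities of Delsarte--Goethals--Seidel \cite{DGS}.
We prove it in the manner of Welch's bounds \cite{Welch}, by expanding a power sum into squares and discarding most of them.

\begin{lem}\label{lem:cubic}
Any unit vectors $\y_1,\dots,\y_m\in\R^d$ satisfy
\[
(d+2)\sum_{i,j=1}^m\ip{\y_i}{\y_j}^3\geq 3\sum_{i,j=1}^m\ip{\y_i}{\y_j}.
\]
\end{lem}

\begin{proof}
Choose orthonormal coordinates in which $\sum_i\y_i=(\sigma,0,\dots,0)$, and put $T_{pqr}:=\sum_i y_{ip}y_{iq}y_{ir}$, where $y_{ip}$ is the $p$-th coordinate of $\y_i$. Then
\[
\sum_{i,j}\ip{\y_i}{\y_j}=\sigma^2,\qquad
\sum_{i,j}\ip{\y_i}{\y_j}^3=\sum_{p,q,r}T_{pqr}^2,\qquad
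\sum_q T_{1qq}=\sigma,
\]
the last because $\|\y_i\|=1$.
By Cauchy--Schwarz and the symmetry $T_{1qq}=T_{q1q}=T_{qq1}$,
\[
\sigma^2\leq\Bigl(1+\frac{d-1}{3}\Bigr)\Bigl(T_{111}^2+3\sum_{q=2}^d T_{1qq}^2\Bigr)
\leq\frac{d+2}{3}\sum_{p,q,r}T_{pqr}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:rel}$]
Let $X=\{\x_0,\x_1,\dots,\x_m\}\subset S^{n-1}$ satisfy $I(X)\subset\{\pm\alpha\}$, where $m\geq1$.
After changing signs, we may assume that $\ip{\x_0}{\x_i}=\alpha$ for all $i\geq1$.
The vectors
\[
\y_i:=\frac{\x_i-\alpha\x_0}{\sqrt{1-\alpha^2}}\qquad(1\leq i\leq m)
\]
are unit vectors in $\x_0^\perp\cong\R^{n-1}$.
For $i\neq j$, the inner product $\ip{\y_i}{\y_j}=(\pm\alpha-\alpha^2)/(1-\alpha^2)$ is either $\alpha/(1+\alpha)$ or $-\alpha/(1-\alpha)$.
The polynomial $g(t):=(n+1)t^3-3t$ satisfies
\begin{equation}\label{eq:values}
g(1)=n-2,\quad
g\Bigl(\frac{\alpha}{1+\alpha}\Bigr)=-\frac{\alpha B}{(1+\alpha)^3},\quad
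g\Bigl(\frac{-\alpha}{1-\alpha}\Bigr)=-\frac{\alpha A}{(1-\alpha)^3}.
\end{equation}
Put $\delta:=\alpha\min\{A/(1-\alpha)^3,\,B/(1+\alpha)^3\}$, which is positive by hypothesis.
Lemma~\ref{lem:cubic} with $d=n-1$ gives
\[
0\leq\sum_{i,j=1}^m g(\ip{\y_i}{\y_j})\leq m(n-2)-m(m-1)\delta.
\]
Hence $|X|=m+1\leq 2+(n-2)/\delta$, as claimed.
\end{proof}

\begin{rem}
The three matrix entries displayed in \cite[Lemma 3.4]{OY} that do not vanish identically are, up to a common positive factor, the three values in \eqref{eq:values}, with the first divided by $3$.
Thus the semidefinite constraint used there amounts to Lemma~\ref{lem:cubic} summed over all choices of $\x_0$.
One choice already suffices, which is why the rest of the program can be dropped.
\end{rem}

\section{Proof of the nonexistence theorem}\label{sec:design}

Let $X\subset S^{n-1}$ be a tight design of harmonic index $4$, and put
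\[
N:=|X|=\frac{(n+1)(n+2)}{6},\qquad \alpha:=\sqrt{\frac{3}{n+4}}.
\]
The following lemma is part of \cite[Proposition 4.2]{BOT}. We include its proof for completeness.

\begin{lem}\label{lem:equi}
We have $I(X)\subset\{\pm\alpha\}$.
\end{lem}

\begin{proof}
Fix $\uu\in X$, and put $\kappa:=(1-\alpha^2)^2/N$ and
\[
f(\x):=\bigl(\ip{\x}{\uu}^2-\alpha^2\|\x\|^2\bigr)^2-\kappa\|\x\|^4.
\]
Its Laplacian is
\[
\Delta f=4\bigl(3-(n+4)\alpha^2\bigr)\ip{\x}{\uu}^2+4\bigl((n+2)(\alpha^4-\kappa)-\alpha^2\bigr)\|\x\|^2.
\]
This vanishes, because $(n+2)(\alpha^4-\kappa)=\bigl(9(n+2)-6(n+1)\bigr)/(n+4)^2=\alpha^2$.
So $f$ sums to zero over $X$, that is,
\[
\sum_{\x\in X}\bigl(\ip{\x}{\uu}^2-\alpha^2\bigr)^2=(1-\alpha^2)^2.
\]
The term $\x=\uu$ already equals the right-hand side, so all other terms are zero.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:nonex}$]
Suppose that $n\geq3$, so that $N>2$.
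Take distinct $\uu,\vv\in X$, at angle $\theta$ with $\cos\theta=\pm\alpha$.
Choose orthonormal coordinates in which
\[
\uu=(c,s,0,\dots,0),\qquad \vv=(c,-s,0,\dots,0),
\]
where $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$.
Both $c^2$ and $s^2$ lie in $\{(1\pm\alpha)/2\}$.
The harmonic polynomial
\[
h(\x):=\operatorname{Re}(x_1+ix_2)^4=x_1^4-6x_1^2x_2^2+x_2^4
\]
takes the value $\cos2\theta=2\alpha^2-1$ at $\uu$ and at $\vv$.

By Lemma~\ref{lem:equi}, every other point $\x\in X$ satisfies
\[
(cx_1+sx_2)^2=(cx_1-sx_2)^2=\alpha^2.
\]
Hence $x_1x_2=0$, and $h(\x)$ equals $\alpha^4/c^4$ or $\alpha^4/s^4$.
In either case $h(\x)\geq4\alpha^4/(1+\alpha)^2$.
Using $N-2=(n-2)(n+5)/6$ and $1-2\alpha^2=(n-2)\alpha^2/3$, we obtain
\begin{align*}
0=\sum_{\x\in X}h(\x)
&\geq\frac{4(N-2)\alpha^4}{(1+\alpha)^2}-2(1-2\alpha^2)\\
&=\frac{2(n-2)\alpha^2}{3}\left(\frac{(n+5)\alpha^2}{(1+\alpha)^2}-1\right).
\end{align*}
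The last expression is positive, since $n>2$ and $(n+5)\alpha^2=3+\alpha^2>(1+\alpha)^2$.
This is a contradiction.
\end{proof}

\begin{rem}
Lemma~\ref{lem:equi} and Corollary~\ref{cor:tight} together give a second proof of Theorem~\ref{thm:nonex}.
It follows the route of \cite{OY}, but needs no preliminary restriction on $n$.
\end{rem}

\end{document}
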